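\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\Yh}{\widehat{Y}}
\newcommand{\Lh}{\widehat{L}}
\newcommand{\Ph}{\widehat{P}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{defin}[thm]{Definition}

\title[Rational Homotopy and Generalized Complex Manifolds]
{Rational Homotopy Types and Generalized Complex Manifolds}
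\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the question of which rational homotopy types contain a closed
generalized complex manifold. Let $M$ be a closed simply connected manifold
of even dimension at least $12$ with $b_2(M)=0$. We show that if the Euler
characteristic and the signature of $M$ vanish, then $M$ is rationally
homotopy equivalent to a generalized complex manifold. Neither formality nor
symmetry is assumed. The proof has two parts. We construct generalized
complex structures on manifolds glued from circle bundles along torus
bundles, using approximately holomorphic functions. We then show that each of
the rational homotopy types in question contains a manifold of this kind.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Generalized complex structures, introduced by Hitchin \cite{Hit} and
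Gualtieri \cite{Gua}, include complex and symplectic structures as extreme
cases. A manifold which carries one is almost complex, and it is a basic open
problem to decide what else can be said about its topology in high
dimensions. Most of the known constructions are four-dimensional (see
\cite{CG1,CKW,CW}). Those in higher dimensions start from special geometry,
such as a Lie group, a nilmanifold, a holomorphic Poisson structure or a
symplectic manifold \cite{CG2,Gua,LUV,Sil}.

Rational homotopy theory is a natural place to look for restrictions. Compact
K\"ahler manifolds are formal, and closed symplectic manifolds have a class of
degree two with non-zero top power. Following Sullivan \cite{Sul},
Milivojevi\'c \cite{Mil} determined which simply connected rational homotopy
types contain a closed almost complex manifold. The corresponding question for
complex manifolds is open (see \cite{Ste}). On the generalized complex side,
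Latorre, Ugarte and Villacampa \cite{LUV} found infinitely many real homotopy
types among eight-dimensional nilmanifolds.

In this paper we prescribe the rational homotopy type in advance. We work in
the case $b_2=0$, where no symplectic structure can exist, and we prove the
following.

\begin{thm}\label{thm:intro1} (\ref{thm:main})
Let $M$ be a closed simply connected manifold of dimension $2n\geq 12$ with
$b_2(M)=0$, Euler characteristic zero and, if $n$ is even, signature zero.
Then there is a closed simply connected generalized complex manifold which is
rationally homotopy equivalent to $M$.
\end{thm}

Thus in this range neither the cohomology ring nor any higher rational
invariant, such as a Massey product, obstructs integrability. The structures
we obtain are untwisted. They are symplectic away from a normal crossing
divisor, and are stable in the sense of \cite{CKW}.

They come from a second result, which concerns a fixed smooth manifold. A
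\emph{graph structure} is a decomposition of a manifold into circle bundles,
such that the two circles on each common boundary component generate a free
torus action. It is \emph{unitary} if the circles preserve a stable complex
structure (see Definition \ref{def:graph}).

\begin{thm}\label{thm:intro2} (\ref{thm:graph})
A closed manifold of dimension $2n\geq4$ with a unitary graph structure admits
a generalized complex structure.
\end{thm}

These results do not settle the whole existence problem. Theorem
\ref{thm:intro1} controls the rational homotopy type but not the
diffeomorphism type. Our method says nothing when the Euler characteristic is
non-zero, although some condition on it is necessary \cite{AM}.

Several earlier ideas enter the proofs. The description of type change by
logarithmic two-forms is due to Cavalcanti and Gualtieri \cite{CG2} and, for
normal crossings, to Cavalcanti, Klaasse and Witte \cite{CKW}. We produce the
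divisor by Donaldson's method \cite{D1,D2,Aur}, in the odd-dimensional form
given to it in \cite{IMP,MT}. As in the construction of open books by Giroux
and Mohsen \cite{Gir}, the arguments of our functions rotate quickly in the
directions transverse to a symplectic distribution. The linear algebra in
section \ref{s:nondeg} is modeled on the manifolds of Calabi and Eckmann
\cite{CE}. On the topological side, we use the model of the free loop space
from \cite{VB}, a refinement of an argument of Goodwillie \cite{Goo}, and
Asimov's round handles \cite{Asi}.

The facts which we quote are collected in \S\ref{s:notation}. Theorem
\ref{thm:intro2} is proved in sections \ref{s:graph}--\ref{s:nondeg}, and
Theorem \ref{thm:intro1} in sections \ref{s:circle} and \ref{s:glue}.

\section{Notation, conventions, and background}\label{s:notation}

Manifolds are smooth, and circle actions have period $2\pi$. Homology and
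cohomology have rational coefficients unless others are indicated. A
\emph{framing} is a trivialization of the stable tangent bundle.

\subsection{Generalized complex structures}

A \emph{generalized complex structure} on a $2n$-manifold $X$ is a maximally
isotropic sub-bundle of $(T_X\oplus T_X^{\vee})\otimes\bC$ which is transverse
to its conjugate and closed under the Courant bracket. Maximally isotropic
sub-bundles are locally the annihilators of pure spinors $\Phi$, which are
complex forms of mixed degree. Transversality to the conjugate means that the
Mukai pairing $(\Phi,\overline\Phi)$ is nowhere zero \cite{Gua}.

\begin{lem}\label{lem:spinor}
Let $\Phi$ be a smooth complex form on $X$. Suppose that on a dense open set
$\Phi=h\exp(B+i\omega)$, where $h$ is nowhere zero and $B,\omega$ are closed
real two-forms. If $|h|^2\omega^n$ extends to a volume form on $X$, then the
annihilator of $\Phi$ is a generalized complex structure.
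\end{lem}

\pf
By continuity, $(\Phi,\overline\Phi)$ is a non-zero constant times this volume
form. In particular $\Phi$ is nowhere zero. Purity of $\Phi$ and involutivity
of its annihilator hold on the dense open set, and both are closed conditions.
\epf

\subsection{Two h-principles and a transversality theorem}

The following statements can be found in \cite{EM}. The second is due to
McDuff \cite{McD}.

\begin{thm}\label{thm:hp}
\begin{enumerate}[(a)]
\item (Gromov) On an open manifold, every non-degenerate two-form is homotopic
through such forms to a symplectic form in any given cohomology class.
\item (McDuff) Let $F$ be a closed two-form on a compact manifold $Y$ of odd
dimension at least three. Suppose that near $\partial Y$ it agrees with a
two-form which has maximal rank everywhere. Then there is a one-form $\gamma$,
vanishing near $\partial Y$, such that $F+d\gamma$ has maximal rank.
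\end{enumerate}
\end{thm}

A map $f$ with values in $\bC^r$ is \emph{$\delta$-transverse} if, wherever
$|f|<\delta$, its derivative has a right inverse of norm at most $1/\delta$.
We use the same term for covariant derivatives restricted to a distribution.

\begin{thm}[{\cite[Theorem 12]{D2}, see also \cite{Aur}}]\label{thm:local}
Given $m$ and $r$, there is an integer $p$ with the following property. Let
$0<\epsilon<1/4$ and $\delta=\epsilon/\log(1/\epsilon)^p$. Let $f_t$,
$t\in[-1,1]$, be a continuous family of smooth maps from the ball of radius
$11/10$ in $\bC^m$ to $\bC^r$, with $|f_t|\leq1$ and
$\|\bar\partial f_t\|_{C^1}\leq\delta$. Then there is a continuous path
$w(t)\in\bC^r$ with $|w|\leq\epsilon$ such that every $f_t-w(t)$ is
$\delta$-transverse on the unit ball.
\end{thm}

\subsection{Rational homotopy and surgery}\label{ss:surgery}

A Sullivan algebra $\cM$ of finite type, generated in degrees at least two, is
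the model of a simply connected rational space $|\cM|$. Up to homotopy, maps
$Y\to|\cM|$ correspond to maps from $\cM$ to the algebra $A(Y)$ of rational
forms. A circle bundle over $Y$ whose Euler class is a non-zero multiple of
$[u]$ has the model $A(Y)\otimes\Lambda(\theta)$, with $d\theta=u$. For these
facts see \cite{Sul,FHT}.

By Serre's finiteness theorem, the reduced framed bordism groups of $|\cM|$
are its reduced homology groups. So every homology class of positive degree is
represented by a closed framed manifold. Moreover, a framed boundary which is
mapped to $|\cM|$ bounds over $|\cM|$ as soon as its fundamental class maps to
zero.

We call a map \emph{rationally $c$-connected} if it is bijective on $H_j$ for
$j<c$ and surjective on $H_c$. Let $Y$ be a compact framed $m$-manifold with a
map to $|\cM|$. We can do framed surgery over $|\cM|$ on any sphere of
dimension less than $m/2$ which is null-homotopic in $|\cM|$. If
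$4\leq 2c\leq m$, then surgeries on interior spheres of dimension less than
$c$ make $Y$ simply connected and the map rationally $c$-connected
\cite[Chapter 1]{Wall}.

\begin{lem}\label{lem:spherical}
Let $Y\to Z$ be a rationally $c$-connected map of simply connected spaces,
with $c\geq2$, and suppose that $H_j(Z)=0$ for $0<j<e$. If $j<c+e$ and $j<2c$,
then the kernel of $H_j(Y)\to H_j(Z)$ is spanned by spheres which are
null-homotopic in $Z$.
\end{lem}

\pf
The homotopy fiber $F$ of the rationalized map is $(c-1)$-connected. Consider
the relative Serre spectral sequence
\[
H_p(Z)\otimes\widetilde H_q(F)\Longrightarrow H_{p+q+1}(Z,Y).
\]
Only $p=0$ contributes when $p+q<c+e$. So the kernel is the image of
$\widetilde H_j(F)$, which equals $\pi_j(F)$ for $j<2c$.
\epf

\section{Graph structures}\label{s:graph}

In this section we define the manifolds with which we will work, and equip
them with a pair of one-forms.

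\begin{defin}\label{def:graph}
A \emph{graph structure} on a closed oriented manifold $X$ is a decomposition
into compact pieces $X_1,\ldots,X_q$ along disjoint closed connected
hypersurfaces, called \emph{walls}, together with the following data.
\begin{enumerate}[(a)]
\item Each wall $W$ lies between two different pieces and has a collar
$W\times(-2,2)$, with coordinate $\rho$. The collars are disjoint.
\item The union of $X_\nu$ and the adjacent collars carries a free circle
action, with generator $a_\nu$.
\item On each collar, the two circles commute and come from a free action of
$T^2$ on $W$.
\end{enumerate}
The structure is \emph{unitary} if, for some $l$, the bundle
$T_X\oplus\bR^{2l}$ has a complex structure which induces the orientation and
is invariant under all of these actions.
\end{defin}

We write $Y_\nu=X_\nu/S^1$, and $N=W/T^2$ for a wall $W$. Each boundary
component of $Y_\nu$ is a principal circle bundle over some $N$, and so a
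framing of $N$ induces a framing of that component. We shrink the collars
whenever it is convenient.

\begin{rem}\label{rem:unitary}
Suppose that $\dim X$ is even and that all the $Y_\nu$ and $N$ are framed. On
each boundary component of $Y_\nu$, the two framings differ by a map to $O$.
If each of these maps factors up to homotopy through a circle, then the graph
structure is unitary.

Indeed, the framings give invariant framings of the pieces and the collars,
which we may reflect so that they agree with the orientation of $X$. Since
$SO/U$ is simply connected, the resulting stable complex structures are
invariantly homotopic where they overlap, and can be patched.
\end{rem}

For the rest of this section and the next two, $X$ is a closed $2n$-manifold
with a unitary graph structure, and $n\geq2$.

\begin{lem}\label{lem:forms}
There are one-forms $\alpha$ and $\eta$ on $X$, invariant under all the local
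actions, such that $d\alpha$ has constant rank $2n-2$ and
\[
\alpha(a_\nu)=1,\qquad \eta(a_\nu)=\nu,\qquad
\alpha\wedge\eta\wedge(d\alpha)^{n-1}>0 .
\]
\end{lem}

\pf
We will use twice the fact that $SO(2m)/U(m)\to SO/U$ is $(2m-1)$-connected.

Consider first the collar between $X_\nu$ and $X_\mu$, where $\nu<\mu$. Orient
the torus by $(a_\nu,a_\mu)$, and give $N\times(-2,2)$ the quotient
orientation. This quotient inherits a stable complex structure. Since it has
homotopy dimension $2n-3$, that structure is homotopic to one which comes from
an almost complex structure. Choose a connection $(\theta_\nu,\theta_\mu)$ on
the torus bundle, and put
\[
\alpha=\theta_\nu+\theta_\mu+\gamma,\qquad \eta=\nu\theta_\nu+\mu\theta_\mu ,
\]
where $\gamma$ is a one-form on the quotient. By Theorem \ref{thm:hp}(a), we
may choose $\gamma$ so that $d\alpha$ descends to a symplectic form in the
homotopy class of the almost complex structure. The lemma now holds on the
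collars.

Next, extend $\alpha$ to a connection form on each piece $X_\nu$. Near
$\partial Y_\nu$ its curvature has maximal rank, and the basic form
$\eta-\nu\alpha$ orients the kernel. These data define a complex structure on
$\bR a_\nu\oplus T_{Y_\nu}$ near the boundary, which is stably homotopic to
the given one. Since $\dim Y_\nu=2n-1$, it extends over $Y_\nu$. Hence
$d\alpha$ extends from a neighborhood of the boundary to a two-form of maximal
rank.

By Theorem \ref{thm:hp}(b), we may change the connection away from the
boundary so that its curvature has maximal rank everywhere. The kernel is a
line field, oriented by $(d\alpha)^{n-1}$ and the orientation of $Y_\nu$.
Finally, we extend $\eta-\nu\alpha$ to a one-form on $Y_\nu$ which is positive
on this line field.
\epf

We obtain a splitting
\[
T_X=\xi\oplus K,\qquad \xi=\ker\alpha\cap\ker\eta,\qquad K=\ker d\alpha .
\]
Choose an invariant complex structure $J$ on $\xi$ compatible with $d\alpha$,
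first on the collars and then on the pieces. Extending $J$ by zero on $K$, we
get an invariant metric $g=\alpha^2+\eta^2+d\alpha(\cdot,J\cdot)$.

\section{Approximately holomorphic functions}\label{s:functions}

In this section we construct the functions whose zeros will form the type
change locus. For a large integer $k$, put $\ell=\lfloor k^{2/3}\rfloor$ and
\[
A_j=k\alpha+j\ell\eta,\qquad j=1,\ldots,n+1 .
\]
For a map $s=(s_1,\ldots,s_{n+1}):X\to\bC^{n+1}$ we write
$\nabla s_j=ds_j-iA_js_j$. If $I$ is a set of indices, then
$s_I=(s_j)_{j\in I}$. Norms and distances are taken in the metric $kg$, and
$o(1)$ refers to the limit $k\to\infty$.

\begin{prop}\label{prop:functions}
There are constants $C,\delta>0$ such that for every large $k$ there is a
smooth map $s:X\to\bC^{n+1}$ with the following properties.
\begin{enumerate}[(i)]
\item $|s|+|\nabla s|\leq C$.
\item The antilinear part of $\nabla s|_\xi$ is uniformly $o(1)$.
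\item For every non-empty $I$, the map $s_I$ is $\delta$-transverse along
$\xi$.
\end{enumerate}
\end{prop}

\pf
Let $Q$ range over the quotients of the sets $\{|\rho|\leq1\}$ by $T^2$, and of
the sets $X_\nu\setminus\{|\rho|<1/2\}$ by $S^1$. We call $s$ \emph{invariant}
near $Q$ if $\nabla s$ vanishes along the corresponding orbits.

The numbers $A_j(a_\nu)=k+j\ell\nu$ are integers. Therefore the invariant
functions $s_j$ are the sections of a Hermitian line bundle with connection on
the quotient. Its curvature is $-i(k\,d\alpha+j\ell\,d\eta)$, and the second
term is $O(k^{-1/3})$, together with its derivatives.

\smallskip\noindent
\emph{Peak functions.} Near $x\in Q$, Darboux's theorem gives coordinates
$(z,t)\in\bC^{n-1}\times\bR$ in which
\[
k\,d\alpha=\frac i2\sum dz_m\wedge d\bar z_m .
\]
The coordinate $t$ is absent if $Q$ comes from a wall. We choose the charts
uniformly in $x$, in such a way that at $x$ the form $dt$ has unit length and
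vanishes on $\xi$, and $dz$ is complex linear on $\xi$. Let $p_{x,j}$ be
$e^{-|z|^2/4}$ times a radially parallel unit section, cut off at
$|z|=k^{1/12}$.

In this gauge, the connection form differs from
$\frac i4\sum(z_md\bar z_m-\bar z_mdz_m)$ by $O(k^{-1/3}|(z,t)|)$. For the
latter connection the Gaussian is holomorphic. Similarly, $(\xi,J)$ differs
from the $z$-planes by $O(k^{-1/2}|(z,t)|)$.

Now let $w(t)$ be smooth and supported in $[-2,2]$, or a constant if $t$ is
absent. Let $d_x$ denote the distance to $x$. The following quantities are
bounded by multiples of $e^{-c\,d_x^2}$, for a fixed $c>0$:
\begin{itemize}
\item the first three covariant derivatives of $wp_{x,j}$, with a factor
independent of $k$;
\item its antilinear derivative along $\xi$, and the derivative of that, with
a factor $o(1)$;
\item its value and its derivative along $\xi$, with a factor
$C_0\sup|w|+o(1)$.
\end{itemize}
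Here $C_0$ is independent of $w$. The first factor and the $o(1)$ terms depend
on $w$ only through its $C^3$ norm.

\smallskip\noindent
\emph{The local step.} Suppose that $s$ is invariant near $x$ and that
$|s|\leq1$. Suppose also that three covariant derivatives of $s$ are bounded
independently of $k$, and that its antilinear derivative along $\xi$ is $o(1)$
in $C^1$. Fix $I$ and a small $\epsilon$, and put
\[
f_t(z)=\bigl(s_j(z,t)/p_{x,j}(z,t)\bigr)_{j\in I} .
\]
For large $k$, Theorem \ref{thm:local} applies to $f_t$ divided by a fixed
constant. It gives a path $w(t)$ with $|w|\leq\epsilon$.

At the cost of a fixed factor in the transversality, we may take $w$ to be
smooth, with $C^3$ norm bounded independently of $k$ and $x$. Indeed, the maps
$f$ which occur form a precompact set in $C^1$, so it is enough to choose and
smooth a path for each member of a sufficiently fine finite net in this set.
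We cut $w$ off outside $[-1,1]$. Then $(s_j-w_jp_{x,j})_{j\in I}$ is
$c_1\epsilon/\log(1/\epsilon)^p$-transverse along $\xi$ on the ball of radius
$1/2$ about $x$, for large $k$. The constant $c_1$ does not depend on
$\epsilon$ or on the bounds for the derivatives of $s$.

\smallskip\noindent
\emph{Globalization.} Choose a maximal $1/4$-separated set in each $Q$. Given
a large number $D$, divide it into $O(D^{2n})$ classes, each of which is
$D$-separated. We start with $s=0$, and perform one stage for each pair
consisting of a class and a set $I$.

We treat \emph{the walls first and the pieces afterwards}. A perturbation made
at a wall is supported in its collar and is invariant under both circles. A
perturbation made in a piece is supported in the interior of that piece, for
large $k$. So at every stage $s$ has the invariance required by the local
step.

Suppose that the first $m$ stages have achieved transversality $\delta_m$ on
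their balls, where $\delta_0$ is a small constant. In the next stage, we apply
the local step at all the points of the class simultaneously, with $\epsilon$
a small fixed multiple of $\delta_m$. This changes $s$ and $\nabla s|_\xi$ by
at most $\delta_m/2$. On each new ball, the contribution of the other points
of the class is $O(\epsilon e^{-cD^2/2})+o(1)$. Hence we achieve
\[
\delta_{m+1}=c_2\,\delta_m/\log(1/\delta_m)^p
\]
on the old and new balls, provided that $e^{-cD^2/2}\log(1/\delta_m)^p$ is
sufficiently small.

The recursion gives $\log(1/\delta_m)=O(m\log m)$, and there are $O(D^{2n})$
stages. So the proviso holds at every stage if $D$ is large. The bound
$|s|\leq1$ persists because $\sum\delta_m$ is small. The number of stages is
independent of $k$, and so (i) and (ii) hold at the end.
\epf

\begin{rem}
The distribution $\xi$ has codimension two, while Theorem \ref{thm:local}
allows only one real parameter. The purpose of the circle actions is to remove
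the other one.
\end{rem}

\section{The question of non-degeneracy}\label{s:nondeg}

We will look for a spinor of the form
\begin{equation}\label{e:spinor}
\Phi=s_1\cdots s_{n+1}\,
\exp\Bigl(\sum_{j<l}c_{jl}\,\frac{ds_j}{s_j}\wedge\frac{ds_l}{s_l}
+ik\,d\alpha\Bigr),
\end{equation}
with constant coefficients $c_{jl}\in\bC$. Each $ds_j/s_j$ occurs at most once
in each term of the exponential, and so $\Phi$ is smooth. The purpose of this
section is to choose the coefficients so that $\Phi$ is non-degenerate.

\subsection{The linear problem}

Write the elements of $\bC^{n-1}\oplus\bC$ as $(v,\zeta)$, and let $\Omega$ be
the standard symplectic form in the variable $v$. A \emph{jet} is a pair
$(s,h)$, where $s\in\bC^{n+1}$ and $h:\bC^{n-1}\oplus\bC\to\bC^{n+1}$ is real
linear. Put $I=\{j\mid s_j=0\}$. The jet is \emph{transverse} if $h_I$ maps
$\bC^{n-1}$ onto $\bC^I$. In this case $|I|\leq n-1$.

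Over the open set of transverse jets, the spaces
\[
V_{s,h}=\{(v,\zeta,y)\in\bC^{n-1}\oplus\bC\oplus\bC^{n+1}\mid
h_j(v,\zeta)=s_jy_j\text{ for all }j\}
\]
form a real vector bundle of rank $2n$. Define $\Theta:V_{s,h}\to\bC^{n+1}$ by
\[
\Theta_j(v,\zeta,y)=y_j+i(\re\zeta+j\im\zeta).
\]
A \emph{model jet} is a transverse jet for which $h$ is complex linear in $v$
and independent of $\zeta$.

\begin{lem}\label{lem:linear}
For every compact set $\cQ$ of model jets, there is a complex bilinear
alternating form $\sigma$ on $\bC^{n+1}$ such that $\im\Theta^*\sigma+\Omega$
is non-degenerate on $V_{s,h}$ for all $(s,h)\in\cQ$.
\end{lem}

\pf
Let $b\in\bC^{n+1}$ have entries $b_j=(1-ij)/2$, so that
\[
\Theta(v,\zeta,y)=y+i\zeta b+i\bar\zeta\,\bar b .
\]
If $|I|\leq n-1$, then at least two coordinates lie outside $I$. Hence the sum
$\bC^I+\bC b+\bC\bar b$ is direct. We may therefore choose alternating forms
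$\sigma'$, $\sigma''$ and $\sigma_1$ such that:
\begin{itemize}
\item $b$ and $\bar b$ lie in the kernel of $\sigma'$, and $\sigma'$ is
non-degenerate on $\bC^I$ whenever $|I|\leq n-1$ is even;
\item $\bar b$ lies in the kernel of $\sigma''$, and $\sigma''$ is
non-degenerate on $\bC^I\oplus\bC b$ whenever $|I|\leq n-1$ is odd;
\item $\sigma_1(b,\bar b)=1$.
\end{itemize}
Put $\sigma_0=R\sigma'+\sigma''$, with $R$ large. For a model jet, $V_{s,h}$
is a complex vector space. The form $\Theta^*\sigma_0$ is complex bilinear,
because $\bar b$ lies in the kernel of $\sigma_0$.

Let $Z\subseteq V_{s,h}$ consist of the vectors $x$ in the kernel of
$\Theta^*\sigma_0$ for which $v=0$. We claim that
\begin{equation}\label{e:positive}
\im\Theta^*\sigma_1(x,ix)>0\qquad\text{for } 0\neq x\in Z .
\end{equation}
The vectors of $V_{s,h}$ with $v=0$ are exactly the $(0,\zeta,y)$ with
$y\in\bC^I$. If $|I|$ is odd, the Pfaffian of $\sigma_0$ on
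$\bC^I\oplus\bC b$ is a polynomial in $R$ with non-zero constant term. So
$Z=0$ for large $R$. If $|I|$ is even, then $x\in Z$ satisfies
\[
R\sigma'(y,y')=-\sigma''(y+i\zeta b,y')\qquad\text{for all }y'\in\bC^I ,
\]
and so $|y|=O(|\zeta|/R)$. On the other hand,
\[
\im\Theta^*\sigma_1(x,ix)=2|\zeta|^2+O(|y||\zeta|).
\]
This proves \eqref{e:positive}, for a value of $R$ which is independent of the
jet.

Using the Euclidean inner product, define an endomorphism $S$ of $V_{s,h}$ by
$\langle Sx,x'\rangle=\im\Theta^*\sigma_0(x,x')$. Consider the quadratic forms
\[
q_0(x)=(\im\Theta^*\sigma_0+\Omega)(x,ix+Sx),\qquad
q_1(x)=\im\Theta^*\sigma_1(x,ix+Sx).
\]
Since $\Theta^*\sigma_0(x,ix)=0$, we have
\[
q_0(x)\geq|v|^2+|Sx|^2-|v||Sx| .
\]
Thus $q_0\geq0$, and $q_0$ vanishes only on $Z$. On $Z$ the form $q_1$ is
positive definite, by \eqref{e:positive}. The unit sphere bundle over $\cQ$ is
compact, so $q_0+\kappa q_1$ is positive on it for small $\kappa>0$. The form
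$\sigma=\sigma_0+\kappa\sigma_1$ has the required property.
\epf

\subsection{The generalized complex structure}

\begin{thm}\label{thm:graph}
A closed manifold $X$ of dimension $2n\geq4$ with a unitary graph structure
admits a generalized complex structure. It is of symplectic type, up to a
$B$-field, outside a normal crossing union of $n+1$ submanifolds of
codimension two.
\end{thm}

\pf
Let $s$ be given by Proposition \ref{prop:functions}. At each point, identify
$\xi$ with $\bC^{n-1}$ by a unitary frame for $kg$, and identify $K$ with
$\bC$ by $\zeta=k\alpha+i\ell\eta$. Then $k\,d\alpha=\Omega$, and
$(s,\nabla s)$ is a transverse jet.

A vector of $K$ with $|\zeta|=1$ has length $O(\sqrt k/\ell)=o(1)$. By
properties (i) and (ii), our jet is therefore within $o(1)$ of the jet $(s,h)$,
where $h$ is the complex linear part of $\nabla s|_\xi$. Let $\cQ$ be the set
of model jets with $|s|+|h|\leq 2C$ such that, for every non-empty $I$, either
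$|s_I|\geq\delta$ or $h_I$ has a right inverse of norm at most $2/\delta$. This
set is compact and independent of $k$. By (iii), it contains $(s,h)$ when $k$
is large.

Let $c_{jl}$ be the coefficients of the form $\sigma$ given by Lemma
\ref{lem:linear}. Non-degeneracy is an open condition on transverse jets. So
for large $k$, the form $\im\Theta^*\sigma+\Omega$ is non-degenerate on every
fiber of the bundle $V_{s,\nabla s}$ over $X$.

Away from the zeros of $s_1\cdots s_{n+1}$, the projection
$V_{s,\nabla s}\to T_X$ is an isomorphism, and
\[
\Theta_j=\frac{\nabla s_j}{s_j}+iA_j=\frac{ds_j}{s_j}.
\]
Hence $\im\Theta^*\sigma+\Omega$ corresponds to the imaginary part $\omega$ of
the exponent in \eqref{e:spinor}.

Now consider a point at which exactly the $s_j$ with $j\in I$ vanish. These
functions are part of a coordinate system there. In these coordinates, the
projection sends $\Theta_j$ to $ds_j=s_j\Theta_j$ for $j\in I$, and is the
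identity in the remaining directions. Its determinant is therefore
$\prod_{j\in I}|s_j|^2$. It follows that $|s_1\cdots s_{n+1}|^2\omega^n$
extends to a volume form, and Lemma \ref{lem:spinor} applies.
\epf

\section{From Sullivan models to circle bundles}\label{s:circle}

We now turn to the topological part of the paper. In this section and the
next, $n\geq6$, and $M$ is a simply connected space whose cohomology is finite
dimensional and satisfies Poincar\'e duality in dimension $2n$. We assume the
following.
\begin{enumerate}[(M1)]
\item $H^2(M)=0$ and $\chi(M)=0$.
\item $b_n(M)=2r$, and there are linearly independent classes
$\lambda_1,\ldots,\lambda_r\in H^n(M)$ with $\lambda_a\lambda_b=0$ for all
$a,b$.
\end{enumerate}
Condition (M2) is automatic when $n$ is odd. It also holds for a closed
manifold of signature zero, since a unimodular form of signature zero is
hyperbolic over $\bQ$.

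Let $(\Lambda V,d)$ be the minimal model of $M$, and put
$M_\bQ=|\Lambda V|$. Notice that $V$ lies in degrees at least three. We choose
cocycles representing the $\lambda_a$, and a cocycle $\mu$ representing a
generator of $H^{2n}(M)$. We say that a map from a closed oriented
$2n$-manifold to $M_\bQ$ has \emph{non-zero degree} if $\mu$ has non-zero
integral. By Poincar\'e duality, such a map is surjective on homology.

\begin{prop}\label{prop:dominate}
There are a closed simply connected framed $(2n-1)$-manifold $Y$, a principal
circle bundle $\pi:\Yh\to Y$ with simply connected total space, and a map
$f:\Yh\to M_\bQ$ of non-zero degree, such that each $f^*\lambda_a$ is pulled
back from $Y$.
\end{prop}

\pf
Let $\overline V$ be a copy of $V$ with degrees lowered by one. Let $\tau$ be
the derivation of $\Lambda(V\oplus\overline V)$ with $\tau v=\bar v$ and
$\tau\bar v=0$, and put $d\bar v=-\tau dv$. Adjoin a closed generator $u$ of
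degree two and generators $w_a$ of degree $n-2$, to get
\[
\cM=\Lambda(V\oplus\overline V)\otimes\Lambda(u,w_1,\ldots,w_r).
\]
The differential $D$ is $d+u\tau$ on the first factor, and
$Dw_a=\tau\lambda_a$. The elements $\tau\mu$ and
$\tilde\lambda_a=\lambda_a-uw_a$ are cocycles.

We claim that $\tau\mu$ is not exact. Give $V$ weight $0$, give $\overline V$
and the $w_a$ weight $1$, and give $u$ weight $-1$. Then $D$ preserves
weights. The part of weight zero is freely generated by $V$, $u\overline V$
and the $uw_a$. After a change of generators, it is
\[
\cM_0=\Lambda(V\oplus DV)\otimes\Lambda(\tilde\lambda_1,\ldots,\tilde\lambda_r).
\]
So its cohomology is generated by the $\tilde\lambda_a$.

Suppose that $\tau\mu=D\psi$. We may assume that $\psi$ has weight one. Then
$\mu-u\psi$ is a cocycle of $\cM_0$, and is therefore cohomologous to a
quadratic polynomial in the $\tilde\lambda_a$. Setting $u=0$ defines a map of
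differential algebras $\cM_0\to\Lambda V$. It shows that $\mu$ is cohomologous
to a quadratic polynomial in the $\lambda_a$, which contradicts (M2).

By \S\ref{ss:surgery}, there is a closed simply connected framed manifold $Y$
with a map to $|\cM|$ which is surjective on $H_2$, and such that
$\int_Y\tau\mu\neq0$. Let $\Yh$ be the circle bundle whose Euler class is a
primitive integral class proportional to $u$. It is simply connected.

The formula $a\mapsto a-\theta\,\tau a$ defines a map of differential algebras
$\Lambda V\to\cM\otimes\Lambda(\theta)$, where $D\theta=u$. This gives the map
$f$. Integration along the fibers sends $f^*\mu$ to a non-zero multiple of
$\tau\mu$, so $f$ has non-zero degree. Finally,
\[
\lambda_a-\theta\,\tau\lambda_a=\tilde\lambda_a+D(\theta w_a),
\]
and so $f^*\lambda_a$ comes from $Y$.
\epf

\begin{rem}
Without the $w_a$, the algebra $\cM$ is the model of the Borel construction of
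the free loop space \cite{VB}. The claim then follows from Goodwillie's
theorem on periodic cyclic homology \cite{Goo}. The extra generators will
allow us to control the middle Betti number.
\end{rem}

The homology of $\Yh$ is usually much larger than that of $M$. To correct this,
we first remove a submanifold which carries the homology of $\Yh$ below the
middle dimension.

\begin{lem}\label{lem:E}
There is a compact framed hypersurface $P\subset Y$, with boundary $L$, which
has the following properties. Put $\Lh=\pi^{-1}(L)$. Let $E$ be the complement
in $\Yh$ of an open invariant tubular neighborhood of $\Lh$, and let
$W=\partial E=\Lh\times S^1$.
\begin{enumerate}[(i)]
\item $\Lh$ is simply connected, and the classes $f^*\lambda_a$ vanish on it.
\item $H_j(E,W)=0$ for $j\leq n-2$, and the composition
\[
H_{n-1}(E,W)\longrightarrow H_{n-2}(W)\longrightarrow H_{n-2}(\Lh)
\]
is injective.
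\item The intersection form on $H_n(E)$ is zero.
\end{enumerate}
\end{lem}

\pf
Build a framed $(2n-2)$-dimensional handlebody $P$ which is homotopy
equivalent to the $(n-1)$-skeleton of $Y$, with one handle for each cell. The
attaching spheres have dimension at most $n-2$. So they can be embedded by
general position, and their normal framings can be chosen to extend the
framing of $P$.

We may assume that the intersection form of $P$ is zero. To see this, pass the
attaching spheres of the $(n-1)$-handles through one another, and change their
normal framings by multiples of the tangent bundle of $S^{n-1}$. These moves
add an arbitrary matrix $B+(-1)^{n-1}B^{T}$ to the intersection form, where $B$
is a form on the cellular chains. Now $H_{n-1}(P;\bZ)$ is a direct summand of
the chains. Since $P$ is framed, its intersection form is even or alternating,
and so it can be cancelled in this way.

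The Smale--Hirsch theorem gives an immersion $P\times[0,1]\to Y$ in the
homotopy class of the skeleton. Since $2(n-1)<2n-1$, we can make it injective
on a spine, and then shrink it to an embedding.

The pair $(P,L)$ is $(n-2)$-connected, and $H_{n-1}(P)\to H_{n-1}(P,L)$ is
zero. Hence $L\to Y$ is $(n-2)$-connected and is also surjective on $H_{n-1}$.
In particular, $\Lh$ is simply connected. The classes $f^*\lambda_a$ come from
$Y$, and $H^n(P)=0$. This proves (i).

Comparing Gysin sequences, we find that $H_j(\Yh,\Lh)=0$ for $j\leq n-2$, and
that $H_{n-1}(\Lh)\to H_{n-1}(\Yh)$ is surjective. By excision, this is (ii).

Let $G\subseteq H_n(\Yh)$ be the image of the transfer from $H_{n-1}(Y)$. Both
$G$ and $G^{\perp}$ equal the kernel of $\pi_*$. Every class of $G$ is carried
by $\Lh$, because $H_{n-1}(L)\to H_{n-1}(Y)$ is surjective. So the image of
$H_n(E)$ lies in $G^\perp=G$, which is isotropic. This proves (iii).
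\epf

From now on we assume, after a homotopy, that on the tubular neighborhood $f$
factors through the projection to $\Lh$.

\section{From circle bundles to graph structures}\label{s:glue}

The manifold $W=\Lh\times S^1$ carries two commuting circle actions. The
first extends over $E$. In this section we fill $W$ by a manifold over which
the second extends, and then remove the remaining homology by surgery.

\subsection{The second piece}

\begin{lem}\label{lem:U}
There are a compact framed manifold $Y'$ with boundary $\Lh$, a principal
circle bundle $\pi':U\to Y'$ extending $W\to\Lh$, and a map $f':U\to M_\bQ$
which extends $f|_W$ and factors through $Y'$, with the following properties.
\begin{enumerate}[(i)]
\item $U$ is simply connected, and $f'$ is rationally $(n-3)$-connected.
\item The pullback to $W$ of every class in $H^{n-2}(\Lh)$ extends over $U$.
\item The kernel of $f_*:H_n(W)\to H_n(M)$ maps to zero in $H_n(U)$.
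\item The intersection form on $H_n(U)$ is zero.
\end{enumerate}
The framing of $\partial Y'$ is the one induced from $L$.
\end{lem}

\pf
Let $\theta$ generate $H^1(S^1)$. The annihilator of $f^*H^n(M)$ in
$H^{n-1}(W)$ is
\[
A=H^{n-1}(\Lh)\oplus\theta A',
\]
where $A'$ is the annihilator of $f^*H^n(M)$ in $H^{n-2}(\Lh)$. Write a basis
of $A$ in the form $x_a-\theta\bar x_a$, with $x_a\in H^{n-1}(\Lh)$ and
$\bar x_a\in A'$. Let $z_b$ be a basis of $H^{n-2}(\Lh)$. Using the same
letters for free generators, put
\[
\cN=\Lambda V\otimes\Lambda(u,x_a,\bar x_a,z_b,\bar z_b),\qquad
dx_a=u\bar x_a,\qquad dz_b=u\bar z_b .
\]
Here $u$, $\bar x_a$ and $\bar z_b$ are closed, of degrees $2$, $n-2$ and
$n-3$. Define a map $\Lh\to|\cN|$ by using $f$ on $\Lambda V$, sending $u$ and
the $\bar z_b$ to zero, and sending the other generators to cocycles which
represent the classes with the same names.

\smallskip\noindent
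\emph{The manifold $\Lh$ bounds over $|\cN|$.} Let $c\in\cN$ be a cocycle of
degree $2n-2$. The algebra $\Lambda V$ vanishes in degrees one and two, and
$3(n-2)>2n-2$. So modulo $u$ and the $\bar z_b$ we have
\[
c\equiv\beta+\sum x_a\beta_a+\sum\bar x_a\beta_a'+\sum z_b\beta_b''+q(x),
\]
where the coefficients lie in $\Lambda V$ and $q$ is quadratic with rational
coefficients.

In the equation $dc=0$, the coefficients of $u\bar x_a$ and $u\bar z_b$ show
that $\beta_a$ and $\beta_b''$ are exact. The coefficients of the
$ux_a\bar x_{a'}$ show that $q=0$. The coefficients of $1$ and $\bar x_a$ show
that $\beta$ and $\beta_a'$ are closed. Now $\beta$ is exact, because
$H^{2n-2}(M)=0$. The product $\bar x_a\beta_a'$ has integral zero over $\Lh$,
because $\bar x_a\in A'$. Therefore $\int_{\Lh}c=0$.

Since $\Lh$ is the framed boundary of $\Ph=\pi^{-1}(P)$, it follows from
\S\ref{ss:surgery} that $\Lh$ bounds a framed manifold $Y'$ over $|\cN|$.

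\smallskip\noindent
\emph{The choice of $Y'$.} Represent a basis of $H_{n+1}(|\cN|)$ by closed
framed manifolds $C$, and add the products $C\times S^{n-2}$ to $Y'$. Then do
surgery on spheres of dimension at most $n-3$. These spheres can be chosen
disjoint from the submanifolds $C\times\{\mathrm{pt}\}$. In this way we
arrange that $Y'$ is simply connected, and that $Y'\to|\cN|$ is rationally
$(n-2)$-connected and surjective on $H_{n+1}$. Among all the $Y'$ with these
properties, choose one for which $b_{n-1}$ is minimal.

We claim that
\begin{equation}\label{e:split}
H_{n-1}(Y')=\cK+u\cap H_{n+1}(Y'),\qquad \cK\cdot H_n(Y')=0,
\end{equation}
where $\cK$ is the kernel of $H_{n-1}(Y')\to H_{n-1}(|\cN|)$.

In degrees less than $2n-6$, the cohomology of the second factor of $\cN$ is
spanned by the powers of $u$, the $\bar x_a$ and the $\bar z_b$. We have
$n-1<2n-6$ and $H^1(M)=H^2(M)=0$. So $H^{n-1}(\cN)$ lies in the subalgebra
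$H^*(M)[u]$, on which multiplication by $u$ is injective. Dually, cap product
with $u$ maps $H_{n+1}(|\cN|)$ onto $H_{n-1}(|\cN|)$. This gives the first
equation.

By Lemma \ref{lem:spherical}, $\cK$ is spanned by spheres on which we can do
surgery over $|\cN|$. Suppose that one of them, $S$, has non-zero intersection
with a class in $H_n(Y')$. Then removing $S$ does not change $H_j$ for
$j\leq n-1$. So the surgery lowers $b_{n-1}$ by one and leaves the lower
homology unchanged. It also preserves surjectivity on $H_{n+1}$, because
\[
H_{n+1}(Y',Y'\setminus S)\cong H_1(S)=0 .
\]
This contradicts minimality, and \eqref{e:split} is proved.

\smallskip\noindent
\emph{The circle bundle.} Let $U$ be the circle bundle whose Euler class is a
primitive integral class proportional to $u$. It is simply connected. Since
$\Lh$ is simply connected and $u$ vanishes on it, the bundle is trivial over
$\Lh$, in a unique way up to homotopy. Let $f'$ be the composition
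$U\to Y'\to|\cN|\to M_\bQ$.

The space $U$ maps by a rationally $(n-2)$-connected map to a space with model
$\cN\otimes\Lambda(\theta')$, where $d\theta'=u$. The cohomology of this model
is $H^*(M)$ tensored with a free algebra on generators of degrees at least
$n-3$. This proves (i).

On $W$, the form $\theta'$ represents a non-zero multiple of $\theta$. The
cocycles $z_b-\theta'\bar z_b$ restrict to the classes $z_b$, which proves
(ii). The cocycles $x_a-\theta'\bar x_a$ restrict to a basis of $A$. A class
in $H_n(W)$ lies in $\ker f_*$ exactly when its Poincar\'e dual lies in $A$,
and it dies in $U$ exactly when its Poincar\'e dual extends over $U$. This
proves (iii).

Finally, let $y\in H_n(U)$. Since $u\cap\pi'_*y=0$, the equations
\eqref{e:split} show that
\begin{equation}\label{e:perp}
H_{n-1}(Y')\cdot\pi'_*y=0 .
\end{equation}
So $\pi'_*y$ comes from $\partial Y'$. After subtracting a class of $W$, which
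does not affect intersection numbers, we may assume that $y$ is the transfer
of some $c\in H_{n-1}(Y')$. For any $y'\in H_n(U)$ we then have
$y\cdot y'=\pm c\cdot\pi'_*y'$. This vanishes by \eqref{e:perp} applied to
$y'$, and (iv) follows.
\epf

\subsection{Gluing}

Put $X=E\cup_WU$, and let $F=f\cup f':X\to M_\bQ$. We write $\cK_j$ for the
kernel of $F_*$ on $H_j(X)$, and $k_j$ for its dimension.

\begin{lem}\label{lem:X}
The manifold $X$ is simply connected, and $F$ has non-zero degree. For
$j\leq n-1$, the space $\cK_j$ is spanned by spheres in $U$ which are
null-homotopic in $M_\bQ$. Moreover, $k_j=0$ for $j\leq n-4$, and
\[
k_{n-2}=k_{n-3}+k_{n-1} .
\]
\end{lem}

\pf
The group $\pi_1(E)$ is normally generated by a meridian of $\Lh$, and $U$ is
simply connected. So $X$ is simply connected. The difference between $F_*[X]$
and $f_*[\Yh]$ is represented by $U\cup_W(\Lh\times D^2)$. The map on this
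manifold factors through $Y'$, which has dimension $2n-1$, and so the
difference is zero.

By Lemma \ref{lem:E}(ii) and Lemma \ref{lem:U}(ii), the groups
$H_j(X,U)=H_j(E,W)$ vanish for $j\leq n-2$, and $H_{n-1}(X,U)$ injects into
$H_{n-2}(U)$. Hence $H_j(U)\to H_j(X)$ is surjective for $j\leq n-1$. In these
degrees $\cK_j$ is therefore the image of $\ker f'_*$. By Lemma
\ref{lem:U}(i), it vanishes for $j\leq n-4$. The statement about spheres
follows from Lemma \ref{lem:spherical}, with $c=n-3$ and $e=3$.

Next, let $G$ be the image of $H_n(W)$ in $H_n(X)$. The $r$ independent
classes $\lambda_a$ vanish on $W$, so $f_*H_n(W)$ has dimension at most $r$. By
Lemma \ref{lem:U}(iii), we get $\dim G\leq r$.

By the Mayer--Vietoris sequence, $G^\perp$ is spanned by the images of
$H_n(E)$ and $H_n(U)$. It is isotropic, by Lemma \ref{lem:E}(iii) and Lemma
\ref{lem:U}(iv). Therefore
\[
b_n(X)\leq2\dim G\leq2r=b_n(M).
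\]
Since $F_*$ is surjective, this means that $k_n=0$.

Finally, $\chi(X)=0$, because $E$, $U$ and $W$ are circle bundles. Since
$\chi(M)=0$ as well, we have $\sum(-1)^jk_j=0$. Poincar\'e duality gives
$k_j=k_{2n-j}$, and the last assertion follows.
\epf

\subsection{Round surgery}

The equation in Lemma \ref{lem:X} allows us to cancel the remaining classes in
pairs, without losing the graph structure.

\begin{thm}\label{thm:main}
Let $M$ be a simply connected rational Poincar\'e duality space of dimension
$2n\geq12$ which satisfies (M1) and (M2). Then $M$ is rationally homotopy
equivalent to a closed simply connected manifold with a unitary graph
structure. This manifold admits a generalized complex structure.
\end{thm}

\pf
Choose a basis of spheres for $\cK_{n-3}\oplus\cK_{n-2}\oplus\cK_{n-1}$, as in
Lemma \ref{lem:X}. Divide it into pairs $(c,c')$ of degrees $(j,j+1)$, where
$j$ is $n-3$ or $n-2$. Each pair gives a map
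\[
T=S^1\times S^j\longrightarrow T/(S^1\times\mathrm{pt})
\simeq S^j\vee S^{j+1}\longrightarrow U .
\]
It sends $[S^j]$ to $c$ and $[T]$ to $c'$, and it is null-homotopic in
$M_\bQ$. Since $\dim T\leq n-1$, we may assume after a homotopy that these
maps project to disjoint embeddings in the interior of $Y'$.

The normal bundle of $T$ in $Y'$ is stably trivial, and has rank
$m=2n-2-j>\dim T$. Hence it is trivial, and every stable trivialization comes
from a trivialization. We choose one for which the framing of $Y'$ becomes the
product of the invariant framing of $S^1$ and the framing of $S^j$ which
extends over $D^{j+1}$.

The given lift of $T$ trivializes the circle bundle over $T\times D^m$. So the
preimage of $T\times D^m$ in $U$ is
\[
S^1\times(S^1_U\times S^j\times D^m),
\]
where $S^1_U$ is the fiber of $U$. Let $Y''$ be the result of surgery on the
manifold in parentheses along $\mathrm{pt}\times S^j\times0$. We replace the
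preimage by $S^1\times Y''$. Doing this for all the pairs, we obtain a closed
manifold $X'$.

The manifold $X'$ has a graph structure. Its pieces are $E$, the remaining
part of $U$, and the products $S^1\times Y''$, on which we rotate the first
factor. The quotients of the walls are $L$ and the manifolds
$S^j\times S^{m-1}$. By our choices, the framings of $Y'$ and $Y''$ along the
walls are induced from these quotients. The framing of $E/S^1\subset Y$ along
$L\times S^1$ differs from the induced one by a map which factors through
$S^1$. So the graph structure is unitary, by Remark \ref{rem:unitary}.

It remains to compute the homology of $X'$. The trace $Z$ of the surgeries is
obtained from $X\times[0,1]$ by attaching the round handles
$S^1\times D^{j+1}\times D^{m+1}$. The map $F$ extends over $Z$, and so gives
a map $F':X'\to M_\bQ$ of non-zero degree.

Up to homotopy, $Z$ is obtained from $X$ by attaching a $(j+1)$-cell and a
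$(j+2)$-cell for each pair. Their boundaries in $H_*(X)$ are $c$ and $\pm c'$.
So $Z$ is simply connected, and $H_l(Z)\cong H_l(M)$ for $l\leq n-1$. On the
other hand, $Z$ is obtained from $X'$ by attaching cells of dimension at least
$m+1\geq n+1$. Hence $X'$ is simply connected, and $b_l(X')=b_l(M)$ for
$l\leq n-1$.

By duality, the Betti numbers also agree for $l\geq n+1$. They agree for
$l=n$, because both Euler characteristics vanish. Since $F'_*$ is surjective,
it is an isomorphism. The last assertion is Theorem \ref{thm:graph}.
\epf

\section{Examples}\label{s:examples}

The manifolds below have $b_2=0$. So none of them is symplectic, and their
generalized complex structures do change type.

\begin{example}
A closed parallelizable manifold has zero Euler characteristic and signature.
Hence every $2$-connected one of even dimension at least $12$ is rationally
homotopy equivalent to a generalized complex manifold.
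\end{example}

\begin{example}
Let $N$ be any closed simply connected manifold of dimension $2n\geq12$ with
$b_2(N)=0$. The manifold $N\#\overline N$ has zero signature and even Euler
characteristic. Its connected sum with a suitable number of copies of
$S^3\times S^{2n-3}$ or of $S^4\times S^{2n-4}$ therefore satisfies (M1) and
(M2). So this connected sum is rationally homotopy equivalent to a generalized
complex manifold, whether or not $N$ is almost complex.
\end{example}

\begin{example}
Arkowitz and Lupton \cite{AL} constructed an elliptic minimal algebra of formal
dimension $208$, with generators in degrees $8$, $10$, $33$, $35$, $37$ and
$119$. Its Euler characteristic vanishes, since it has more odd generators
than even ones. Its intersection form has trivial Witt class, and all of its
self-maps have degree $0$ or $\pm1$ (see \cite{CL}).

By Theorem \ref{thm:main}, it is the minimal model of a closed simply
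connected generalized complex manifold. This manifold has no self-maps of
degree greater than one. In particular it is not formal, since formal spaces
have rational self-maps of arbitrarily large degree \cite{Sul}.
\end{example}

\end{document}
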